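\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Covers and $k$-step Fibonacci sequences]{Covers of the integers and $k$-step Fibonacci sequences of composite numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1964 Graham found a Fibonacci-like sequence with coprime initial terms in which every term is composite. For the $k$-step recurrence $x_{t+k}=x_{t+k-1}+\cdots+x_t$, such sequences were known for $2\le k\le10$ and for $k\equiv79\pmod{120}$. We prove that they exist for all but finitely many $k$, and that the number of primes needed to make all terms composite is bounded independently of $k$. We also show that almost all recurrences of a given order with last coefficient $\pm1$ admit such a sequence.
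\end{abstract}

\keywords{Covering system, linear recurrence, composite number, $S$-unit}
\subjclass[2020]{Primary 11B39; Secondary 11B25, 11B37, 11J86, 11J87}
\maketitle

\section{Introduction}

Throughout, $c(m)$ denotes the residue class $c+m\Z$. Finitely many residue classes form a \emph{cover} of a set $X\subseteq\Z$ if their union contains $X$. For instance,
\begin{equation}\label{small}
\{0(2),\ 0(3),\ 1(4),\ 5(6),\ 7(12)\}
\end{equation}
is a cover of $\Z$. Erd\H os [Er] attached distinct primes to the classes of a cover and thereby obtained a progression of odd numbers none of which is a prime plus a power of $2$.

Consider a linear recurrence
\begin{equation}\label{rec}
x_{t+d}=a_1x_{t+d-1}+\cdots+a_dx_t\qquad(t=0,1,2,\ldots)
\end{equation}
with integer coefficients and $a_d\ne0$. We call an integer solution \emph{composite} if $\gcd(x_0,\ldots,x_{d-1})=1$ and every $|x_t|$ is a composite number. Graham [G] used a cover to find a composite solution of the Fibonacci recurrence, and Vsemirnov [V] showed that one may take $x_0=106276436867$ and $x_1=35256392432$. By the work of Somer [So] and of Dubickas, Novikas and \v Siurys [DNS] (see also [IKLP]), a recurrence of order two has a composite solution unless $(a_1,a_2)=(\pm2,-1)$.

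The question for $d\ge3$ was raised in [DNS]. Work on it has centred on the $k$-step Fibonacci recurrence
\begin{equation}\label{kfib}
x_{t+k}=x_{t+k-1}+x_{t+k-2}+\cdots+x_t.
\end{equation}
\v Siurys found a composite solution of \eqref{kfib} for $k=3$ in [S11] (see Lunev [Lu] for a smaller one), and then for $4\le k\le10$ and for $k\equiv79\pmod{120}$ in [S12]. As far as we know, the problem has remained open for every other $k$.

For a monic $f\in\Z[X]$ with roots $\alpha_1,\ldots,\alpha_d$, put
\[
I_m(f)=\prod_{i<l}\bigl(\alpha_i^{m-1}+\alpha_i^{m-2}\alpha_l+\cdots+\alpha_l^{m-1}\bigr).
\]
This is an integer, and $I_m(f)\mid I_{m'}(f)$ whenever $m\mid m'$. For $f=X^2-X-1$ it is the $m$th Fibonacci number. Let $f_k=X^k-X^{k-1}-\cdots-X-1$. Our first theorem supplies a cover together with the primes that go with it.

\begin{theorem}\label{T1}
There are absolute constants $k_0$ and $C_0$ with the following property. For every $k\ge k_0$ there are a divisor $g\ge2$ of $k+1$, a cover $\{c_s(m_s)\}_{s=1}^r$ of $0(g)\cup1(g)$ with $r\le C_0$, and distinct odd primes $p_1,\ldots,p_r$ such that $p_s\mid I_{m_s}(f_k)$ for $s=1,\ldots,r$.
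\end{theorem}

From this we deduce our main result.

\begin{theorem}\label{T2}
For every $k\ge k_0$ there are positive integers $x_0,\ldots,x_{k-1}$ with $\gcd(x_0,\ldots,x_{k-1})=1$ such that every term of the sequence defined by \eqref{kfib} is composite. More precisely, there is a set of at most $C_0+1$ primes such that every term is a proper multiple of one of them.
\end{theorem}

\begin{remark}
(a) No fixed set of moduli can serve in Theorem \ref{T1}. Modulo $f_k$ we have $X=2-X^{-k}$ and $2X^{-1}=1+X^{-k-1}$. It follows (see the proof of Lemma \ref{zero}) that $I_m(f_k)$ has no odd prime factor when $m\mid k$ or $m\mid k+1$. If $k=N!$, this rules out all moduli up to $N$.

(b) In place of primitive prime divisors we use Hall's marriage theorem, which gives distinct primes as soon as certain resultants are multiplicatively independent. We prove the independence by expanding their $2$-adic logarithms.

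(c) The constant $k_0$ is ineffective, because the proof relies on the subspace theorem. Thus finitely many values of $k$ are left undecided. We expect that \eqref{kfib} has a composite solution for every $k\ge2$.
\end{remark}

Hall's theorem also applies to recurrences of a fixed order. If $|a_d|>1$, a prime factor of $a_d$ can be made to divide every term except $x_0$, so the case that calls for a cover is $a_d=\pm1$.

\begin{theorem}\label{T3}
Let $d\ge3$ and $H\ge2$ be integers. Among the $2(2H+1)^{d-1}$ recurrences \eqref{rec} with $|a_1|,\ldots,|a_{d-1}|\le H$ and $a_d=\pm1$, all but $O_d(H^{d-2}(\log H)^{24})$ have a composite solution.
\end{theorem}

Sections 2, 3 and 4 contain the proofs of the three theorems, in this order.

\section{Proof of Theorem 1.1}

In this section $n=k+1$ and $I_m=I_m(f_k)$. Note that
\begin{equation}\label{tri}
(X-1)f_k(X)=X^n-2X^{n-1}+1.
\end{equation}
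We regard $\overline\Q$ as a subfield of $\mathbb C$ and fix an embedding of it into $\overline\Q_2$. Let $v$ be the resulting valuation, with $v(2)=1$. For $v(U-1)>0$, the symbol $\operatorname{Log}U$ denotes the $2$-adic logarithm. The order of a root of unity $\zeta$ is written $\ord\zeta$.

We begin with the covers. The prime-power towers used here are a standard device; see Nielsen [N].

\begin{lemma}\label{covers}
There are disjoint finite sets $J',J''$ of positive integers, containing none of $1,2,4$, each of which is the set of moduli of a cover of $\Z$ with distinct moduli.
\end{lemma}

\begin{proof}
Call a finite set $M$ of positive integers \emph{$s$-full} if $0(2^s)$ can be covered using one class for each modulus in $M$. By translation, the same then holds for every class modulo $2^s$. The set $\{2^e\}$ is $s$-full for $0\le e\le s$. Each time one of the following two constructions is used, $q$ denotes a new prime greater than $7$.

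The set
\[
B_s=\{2^e,\ 2^eq:\ s<e\le s+q\}
\]
is $s$-full. Indeed, the classes $2^{e-1}(2^e)$ cover $0(2^s)\setminus0(2^{s+q})$, and the classes $0(2^e)\cap e(q)$ cover $0(2^{s+q})$.

Let $p\in\{3,5,7\}$, and let $M_1,\ldots,M_{p-1}$ be pairwise disjoint $s$-full sets of integers prime to $p$. Then
\[
T_p(M_1,\ldots,M_{p-1})=\{p^em:\ 1\le e\le q,\ m\in M_1\cup\cdots\cup M_{p-1}\cup\{q\}\}
\]
is $s$-full. To see this, intersect $ip^{e-1}(p^e)$ with the classes of the cover belonging to $M_i$, for $1\le i<p$ and $1\le e\le q$. This covers $0(2^s)\setminus0(p^q)$, and the classes $0(p^e)\cap e(q)$ cover the rest.

Now take $J'=T_3(\{1\},B_0)$, which is $0$-full. Let $J''$ be the union of
\begin{gather*}
B_2,\qquad T_5\bigl(\{1\},\{2\},B_1,T_3(\{1\},\{2\})\bigr),\\
T_7\bigl(\{1\},\{2\},\{4\},B_2,T_3(\{1\},\{2\}),T_3(\{4\},B_2)\bigr).
\end{gather*}
These three sets are $2$-full, $1$-full and $2$-full, and we use them to cover $0(4)$, $1(2)$ and $2(4)$ respectively. The largest prime at most $7$ dividing an element is $3$ for $J'$, and is $2$, $5$, $7$ for the three parts of $J''$. Hence the four sets are disjoint. None contains $1$, $2$ or $4$.
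\end{proof}

The next two lemmas contain all the Diophantine approximation that we need. For a finite set $S$ of primes, $\Z_S$ is the ring of rationals whose denominators are composed of primes in $S$.

\begin{lemma}\label{hall}
Fix a finite set $S$ of primes with $2\in S$, an integer $r\ge1$ and $C>0$, and let $n$ be sufficiently large. Suppose that $U_1,\ldots,U_r\in\Z_S$ have numerators and denominators at most $\exp(Cn^2)$ in absolute value, and that $v(U_i-1)\ge n/2$ for all $i$. Then at least one of the following holds.

{\rm(i)} There are distinct primes $p_1,\ldots,p_r\notin S$ such that $p_i$ divides the numerator of $U_i$.

{\rm(ii)} There are integers $b_i=O(n^{2r})$, not all zero, with $\sum_ib_i\operatorname{Log}U_i=0$.
\end{lemma}

\begin{proof}
Suppose that (i) fails. By Hall's theorem [H], there is a nonempty set $I$ of indices such that fewer than $|I|$ primes outside $S$ occur in the numbers $U_i$ with $i\in I$. All exponents in their factorizations are $O(n^2)$. Cramer's rule therefore gives integers $b_i=O(n^{2r})$, not all zero, such that
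\[
\sigma:=\prod_iU_i^{b_i}=\pm\prod_{\ell\in S\setminus\{2\}}\ell^{e_\ell},\qquad e_\ell=O(n^{2r+2}).
\]
Yu's theorem on $p$-adic linear forms in logarithms [Y] implies that a product $\rho\ne1$ of integer powers of fixed odd primes, with exponents at most $B\ge3$ in absolute value, satisfies $v(\rho-1)=O(\log B)$. As $v(\sigma^2-1)\ge n/2$, we must have $\sigma^2=1$, and (ii) follows.
\end{proof}

\begin{lemma}\label{sub}
Fix distinct positive real algebraic numbers $\beta_1,\ldots,\beta_r$, a finite set $\Gamma\subset\overline\Q$, and $C,\varepsilon>0$. Let $n$ be sufficiently large. Suppose that $\gamma_1,\ldots,\gamma_r$ are not all zero, and that each is a linear combination of elements of $\Gamma$ with integer coefficients of absolute value at most $n^C$. Then
\[
v\Bigl(\sum_i\gamma_i\beta_i^n\Bigr)\le n\min_{\gamma_i\ne0}v(\beta_i)+\varepsilon n.
\]
\end{lemma}

\begin{proof}
We use the following case of a theorem of Evertse [Ev, Theorem 2]. Let $K$ be a number field, with absolute values $\|\cdot\|_w$ normalized to satisfy the product formula. Let $\Sigma$ be a finite set of places containing the infinite ones, let $w_0\in\Sigma$, and let $\delta>0$. If $y_1,\ldots,y_s$ are integers of $K$ and no nonempty subsum of $y_1+\cdots+y_s$ vanishes, then
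\[
\|y_1+\cdots+y_s\|_{w_0}\prod_{i=1}^s\prod_{w\in\Sigma}\|y_i\|_w\gg_{K,\Sigma,s,\delta}Y^{-\delta}\max_i\|y_i\|_{w_0},
\]
where $Y$ is the largest absolute value of a conjugate of any $y_i$.

Discard the indices with $\gamma_i=0$. The remaining $\gamma_i$ have logarithmic height $O(\log n)$, so $n^{-O(1)}\le\|\gamma_i\|_w\le n^{O(1)}$ at every fixed place $w$. Choose a positive integer $D$ that clears the denominators of the $\beta_i$ and of the elements of $\Gamma$. Choose $K$ containing all these numbers, and $\Sigma$ so that $2$, $D$ and the $\beta_i$ are $\Sigma$-units. For $y_i=D^{n+1}\gamma_i\beta_i^n$ we have $Y=e^{O(n)}$ and $\prod_{w\in\Sigma}\|y_i\|_w\le n^{O(1)}$. Since $\delta$ is arbitrary,
\begin{equation}\label{ev}
\Bigl\|\sum_{i\in I}\gamma_i\beta_i^n\Bigr\|_{w_0}\ge e^{-o(n)}\max_{i\in I}\|\beta_i\|_{w_0}^n
\end{equation}
whenever the sum over $I$ has no vanishing nonempty subsum.

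Suppose that some nonempty subsum vanishes, and take a minimal one. It has at least two terms. Remove the term with the smallest $\beta_i$. The remaining sum has no vanishing subsum, and its ordinary absolute value equals that of the removed term. For large $n$ this contradicts \eqref{ev} at the ordinary absolute value. So no subsum vanishes, and \eqref{ev} at the place given by $v$ proves the lemma.
\end{proof}

We now introduce the numbers to which Lemma \ref{hall} will be applied. For a root of unity $\zeta$ with $\omega:=\zeta^n\ne1$, put
\begin{equation}\label{Au}
A_\zeta=\frac{2(\omega-\zeta)}{\omega-1},\qquad
u_\zeta=A_\zeta^{n-1}(2-A_\zeta)=\frac{2^n(\zeta-1)(\omega-\zeta)^{n-1}}{(\omega-1)^n}.
\end{equation}
Complex conjugation multiplies $A_\zeta$ by $\zeta^{-1}$ and $2-A_\zeta$ by $\omega\zeta^{-1}$. Hence
\begin{equation}\label{real}
A_{\zeta^{-1}}=\overline{A_\zeta}=\zeta^{-1}A_\zeta,\qquad u_{\zeta^{-1}}=u_\zeta\in\mathbb R.
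\end{equation}
For a root of unity $\eta\ne1$, put
\begin{equation}\label{w}
w_\eta=\frac{2^n\eta}{(1-\eta)^n},\qquad\text{so that}\quad w_{\eta^{-1}}=(-\eta)^{n-2}w_\eta.
\end{equation}
If $\ord\omega\notin\{1,2,4\}$, then $0\le v(1\pm\omega)\le1/4$, and so
\begin{equation}\label{val}
v(A_\zeta)\ge\tfrac34,\qquad v(u_\zeta)\ge\tfrac34n,\qquad v(w_{\pm\omega})\ge\tfrac34n.
\end{equation}

Call $m$ \emph{regular} if $m\nmid n-1$ and $m/\gcd(m,n)\notin\{1,2,4\}$. For regular $m$, and for $j\notin\{1,2,4\}$, define
\[
U_m=\prod_{\ord\zeta=m}(1-u_\zeta),\qquad
V_j=\prod_{\ord\omega=j}\Bigl((1+w_{-\omega})^{-2}\prod_{\zeta^n=\omega}(1-u_\zeta)\Bigr).
\]
Both are rational, by Galois invariance. For fixed $m$ and $j$ they are products of $O(n)$ factors of logarithmic height $O(n)$, so their numerators and denominators are at most $\exp(O(n^2))$. By \eqref{val}, both $v(U_m-1)$ and $v(V_j-1)$ are at least $3n/4$.

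\begin{lemma}\label{primes}
{\rm(i)} For each $m$ there is a finite set $S$ of primes, independent of $n$, with the following property. If $m$ is regular, then $U_m\in\Z_S$, and each prime $p\notin S$ dividing the numerator of $U_m$ divides $I_m$.

{\rm(ii)} If $j\notin\{1,2,4\}$, then $V_j\in\Z[1/j]$, and each prime $p\nmid j$ dividing the numerator of $V_j$ divides $I_{nj}$.
\end{lemma}

\begin{proof}
(i) For $\zeta$ of order $m$, the number $A=A_\zeta$ depends only on $\zeta$ and on $n$ modulo $m$. It is nonzero by regularity, hence non-real by \eqref{real}. Choose $S$ containing the prime factors of $m$ so that all the numbers $A$, $A-1$ and $A-\overline A$ are units outside $S$. Then $U_m\in\Z_S$.

Let $p\notin S$ divide the numerator of $U_m$. Some prime $\mathfrak p$ above $p$, in a field containing the $m$th roots of unity and the roots of $f_k$, divides some $1-u_\zeta$. By \eqref{tri} and \eqref{real},
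\[
(A-1)f_k(A)=1-u_\zeta=(\overline A-1)f_k(\overline A).
\]
So $A$ and $\overline A=\zeta^{-1}A$ reduce to distinct roots of $f_k$ modulo $\mathfrak p$ with the same $m$th power. Therefore $\mathfrak p$ divides a factor of $I_m$.

(ii) Let $\alpha_1,\ldots,\alpha_k$ be the roots of $f_k$, and let $\alpha_0=1$. By \eqref{tri}, the roots of $F(Z)=(Z+1)^n-2^nZ$ are the units
\[
z_i=2\alpha_i^{-1}-1=\alpha_i^{-n}\qquad(0\le i\le k).
\]
Let $\ord\omega=j$, and write $\sim$ for equality up to a factor that is a unit outside the primes dividing $j$. In particular $1\pm\omega\sim1$. We evaluate $P=\prod_{i=0}^kF(\omega z_i)$ in two ways. First,
\[
F(\omega z_i)=(1+\omega z_i)^n-\omega(1+z_i)^n=\prod_{\zeta^n=\omega}\bigl((\omega-\zeta)z_i-(\zeta-1)\bigr).
\]
As $\prod_{i=0}^k(X-z_iY)=(X+Y)^n-2^nXY^{n-1}$, taking $X=\zeta-1$ and $Y=\omega-\zeta$ gives
\[
P\sim\prod_{\zeta^n=\omega}(1-u_\zeta).
\]
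Second, $P=\prod_{0\le i,l\le k}(\omega z_i-z_l)$. Separating the factors with $i=0$, $l=0$ or $i=l$, we get
\[
P\sim F(\omega)F(\omega^{-1})\prod_{1\le i\ne l\le k}(\omega z_i-z_l).
\]
Since $F(\omega)=(1+\omega)^n(1+w_{-\omega})$, multiplying over all $\omega$ of order $j$ yields
\[
V_j\sim\prod_{\ord\omega=j}\ \prod_{1\le i\ne l\le k}(\alpha_i^n-\omega\alpha_l^n).
\]
Each factor on the right is an algebraic integer dividing $I_{nj}$, because $X^n-\omega Y^n$ divides $(X^{nj}-Y^{nj})/(X-Y)$. This proves (ii).
\end{proof}

We first find distinct primes for bounded moduli.

\begin{lemma}\label{bounded}
Fix a finite set $M$ of positive integers. If $n$ is sufficiently large and every $m\in M$ is regular, then there are distinct odd primes $p_m\mid I_m$ $(m\in M)$.
\end{lemma}

\begin{proof}
We may fix $n$ modulo the least common multiple of $M$. Then the numbers $A_\zeta$ with $\ord\zeta\in M$ are fixed and nonzero, and the $v(A_\zeta)$ are positive rationals. By \eqref{real}, $A_\zeta/|A_\zeta|$ is a root of unity and
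\begin{equation}\label{shape}
u_\zeta=\pm\frac{|2-A_\zeta|}{|A_\zeta|}\,|A_\zeta|^n\ne0.
\end{equation}
Choose a set $\mathcal T$ of $\sum_{m\in M}\varphi(m)$ odd primes, none dividing the numerator of any ratio $v(A_\zeta)/v(A_{\zeta'})$. Let $T=\max\mathcal T$.

Suppose that the primes $p_m$ do not exist. Lemmas \ref{hall} and \ref{primes}(i) give integers $b_m$, not all zero and bounded by a fixed power of $n$, with $\sum b_m\operatorname{Log}U_m=0$. Write $b(\zeta)=b_{\ord\zeta}$. Let $\mathcal Z$ be the set of $\zeta$ in the upper half-plane with $\ord\zeta\in M$ and $b(\zeta)\ne0$. Regular moduli exceed $2$, so $\mathcal Z\ne\emptyset$, and \eqref{real} gives
\begin{equation}\label{series}
\sum_{\zeta\in\mathcal Z}b(\zeta)\sum_{t\ge1}\frac{u_\zeta^t}{t}=0.
\end{equation}

Choose $\zeta_0\in\mathcal Z$ with $\mu=v(A_{\zeta_0})$ minimal; recall that $\mu\ge3/4$. The terms of \eqref{series} with $t>T$ have valuation at least $(T+1)\mu n-O(1)$. Hence so does the sum of the terms with $t\le T$. Multiply this finite sum by $T!$ and group its terms according to the value of $\beta=|A_\zeta|^t$. By \eqref{shape} and Lemma \ref{sub} with $\varepsilon=1/2$, every group with $v(\beta)\le T\mu$ has sum zero.

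Apply this to $\beta=|A_{\zeta_0}|^t$ with $t\in\mathcal T$. If $|A_\zeta|^{t'}=\beta$, then $t/t'=v(A_\zeta)/\mu\ge1$. The choice of $\mathcal T$ forces $t'=t$. Thus, with $\mathcal Z_0=\{\zeta\in\mathcal Z:|A_\zeta|=|A_{\zeta_0}|\}$,
\begin{equation}\label{vand}
\sum_{\zeta\in\mathcal Z_0}b(\zeta)\operatorname{sgn}(u_\zeta)\,|u_\zeta|^t=0\qquad(t\in\mathcal T).
\end{equation}
The numbers $|A_\zeta|$ and $|2-A_\zeta|$ determine $A_\zeta$ up to complex conjugation, and so determine $\zeta=A_\zeta/\overline{A_\zeta}$ up to inversion. Therefore the $|u_\zeta|$ with $\zeta\in\mathcal Z_0$ are distinct. By Rolle's theorem, the left side of \eqref{vand} has fewer than $|\mathcal Z_0|\le|\mathcal T|$ real zeros $t$. This is a contradiction.
\end{proof}

Next we treat moduli that are multiples of $n$.

\begin{lemma}\label{large}
Fix a finite set $J$ of positive integers containing none of $1,2,4$, and let $L$ be twice its least common multiple. If $n$ is sufficiently large and is either odd or divisible by $L$, then there are distinct odd primes $p_j\mid I_{nj}$ $(j\in J)$.
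\end{lemma}

\begin{proof}
We may fix $n$ modulo $L$. If $n$ is odd, let $J_1$ consist of those $j\in J$ of the form $2h$ with $h\mid n-2$. Such an $h$ is odd and at least $3$, so $j$ is prime to $n$ and regular. If $L\mid n$, let $J_1=\emptyset$. Put $J_0=J\setminus J_1$.

Suppose that the primes $p_j$ do not exist. Since $I_j\mid I_{nj}$, Lemmas \ref{hall} and \ref{primes} give integers $b_j$, not all zero and bounded by a fixed power of $n$, with
\begin{equation}\label{relation}
\sum_{j\in J_0}b_j\operatorname{Log}V_j+\sum_{j\in J_1}b_j\operatorname{Log}U_j=0.
\end{equation}
When the polynomial $(\zeta-1)(\omega-\zeta)^{n-1}$ is summed over the solutions of $\zeta^n=\omega$, only its constant and leading terms contribute. Hence
\[
\sum_{\zeta^n=\omega}u_\zeta=\frac{2^nn\bigl(-\omega^{n-1}+(-1)^{n-1}\omega\bigr)}{(\omega-1)^n}=-n(w_\omega+w_{\omega^{-1}}).
\]
Put $b(\eta)=b_{\ord\eta}$ if $\ord\eta\in J_0$, and $b(\eta)=0$ otherwise. We have $v(\operatorname{Log}(1+x)-x)\ge2v(x)-1$ for $v(x)\ge1$. So \eqref{val} and \eqref{relation} show that $v(E)\ge3n/2-1$, where
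\[
E=2\sum_\eta\bigl(nb(\eta)-b(-\eta)\bigr)w_\eta-\sum_{j\in J_1}b_j\sum_{\ord\zeta=j}u_\zeta.
\]
Here $\eta$ runs over the roots of unity for which $\eta$ or $-\eta$ has order in $J_0$.

Each $w_\eta$ is a root of unity of bounded order times $\beta^n$, with base $\beta=2/|1-\eta|\ge1$. If $\ord\zeta=2h\in J_1$, then $\zeta^n=-\zeta^2$ and $\xi=-\zeta$ has order $h$. Write $\xi=e^{\pm i\theta}$ with $0<\theta<\pi$. Then $u_\zeta$ has the form \eqref{shape}, with base
\[
\beta=|A_\zeta|=\frac{2|1-\xi|}{|1+\xi^2|}=\psi(\theta),\qquad\psi(\theta):=\frac{2\sin(\theta/2)}{|\cos\theta|}.
\]
All these bases satisfy $v(\beta)\le1$. By Lemma \ref{sub} with $\varepsilon=1/4$,
\begin{equation}\label{groups}
\text{the terms of $E$ with any given base have sum zero.}
\end{equation}

We claim that $b_j=0$ for $j\in J_1$. Otherwise, let $2h\in J_1$ be largest with $b_{2h}\ne0$. We show that the only nonzero terms with base $\beta_0=\psi(2\pi/h)$ are those with $\xi=e^{\pm2\pi i/h}$.

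Suppose that $h\ge9$. The function $\psi$ increases on $(0,\pi/2)$ and exceeds $1$ on $(\pi/2,\pi)$, while $\psi(2\pi/9)<0.9$. Every angle that occurs is at least $2\pi/h$. So every other term has a larger base.

Suppose that $h\in\{3,5,7\}$. Since $1+\xi^2$ is a unit, $\beta_0$ has positive valuation at the primes above $h$. This is false for the bases $2/|1-\eta|$, and for the bases coming from a smaller $h$. Finally, the values $\psi(2\pi s/h)$ with $1\le s<h/2$ are distinct: they are approximately $3.80,\ 2.35$ for $h=5$, and $1.39,\ 7.03,\ 2.16$ for $h=7$.

In both cases the terms with base $\beta_0$ add up to $-2b_{2h}u_\zeta\ne0$. This contradicts \eqref{groups} and proves the claim.

The remaining base $2/|1-\eta|$ belongs only to $\eta$ and $\eta^{-1}$. Let $\ord\eta=j\in J_0$. Applying \eqref{w} and \eqref{groups} to $\eta$ and to $-\eta$, we obtain
\begin{align}
\bigl(nb(\eta)-b(-\eta)\bigr)\bigl(1+(-\eta)^{n-2}\bigr)&=0,\label{e1}\\
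\bigl(nb(-\eta)-b(\eta)\bigr)\bigl(1+\eta^{n-2}\bigr)&=0.\label{e2}
\end{align}
If both second factors are nonzero, then $b(\eta)=n^2b(\eta)$, so $b_j=0$. This is always the case when $L\mid n$, since both factors then equal $1+\eta^{-2}$ and $j\ne4$.

Let $n$ be odd. The equality $\eta^{n-2}=-1$ would give $j\in J_1$, so the second factor of \eqref{e2} is nonzero. If the second factor of \eqref{e1} vanishes, then $j\mid n-2$ and $-\eta$ has order $2j\notin J_0$. In that case $b(-\eta)=0$, and \eqref{e2} again gives $b_j=0$.

Thus all $b_j$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Take $J',J''$ from Lemma \ref{covers}, with covers $\{c_j(j)\}_{j\in J'}$ and $\{c_j(j)\}_{j\in J''}$ of $\Z$. Let $J=J'\cup J''$, let $L$ be twice its least common multiple, and put $N=2L^3$. For any $g\ge2$, the classes
\begin{equation}\label{scaled}
gc_j(gj)\quad(j\in J'),\qquad(1+gc_j)(gj)\quad(j\in J'')
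\end{equation}
have distinct moduli and cover $0(g)\cup1(g)$. Let $n$ be large.

\medskip
\texttt{Case 2.1}. $n$ is odd, or $L\mid n$.

Take $g=n$ and the cover \eqref{scaled}. Lemma \ref{large} supplies the primes.

\medskip
\texttt{Case 2.2}. $n$ is even, and $q^N\nmid n$ for every prime $q\mid L$.

Let $g$ be the largest divisor of $n$ composed of primes dividing $L$. Then $2\mid g$ and $g\mid L^N$, so there are finitely many possibilities for $g$. For $j\in J$ we have $\gcd(gj,n)=g$, and the even number $gj$ does not divide $n-1$. Hence the moduli in \eqref{scaled} are regular, and Lemma \ref{bounded} supplies the primes.

\medskip
\texttt{Case 2.3}. $L\nmid n$, and $q^N\mid n$ for some prime $q\mid L$.

Choose a prime $\ell$ and $s\ge0$ with $\ell^s\,\|\,n$ and $\ell^{s+1}\mid L$. As $s<N$, we have $\ell\ne q$. Put
\[
g=\ell^sq^N,\qquad M=\{\ell^{s+3}q^e:\ 1\le e\le2\ell^3\}.
\]
The set $0(g)\cup1(g)$ is a union of $2\ell^3=|M|$ classes modulo $\ell^3g$, and every $m\in M$ divides $\ell^3g$. So it can be covered using one class for each $m\in M$. Every $m\in M$ is regular, since $m/\gcd(m,n)=\ell^3$ and $q\nmid n-1$. There are finitely many possibilities for $M$, and Lemma \ref{bounded} supplies the primes.

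\medskip
These cases include every $n$. The theorem follows with $C_0=\max\{|J|,N\}$.
\end{proof}

\section{Proof of Theorem 1.2}

In the next two lemmas we consider \eqref{rec} with $d\ge2$ and $a_d=\pm1$, and we put $f=X^d-a_1X^{d-1}-\cdots-a_d$. The lemmas follow the scheme of Graham [G] and \v Siurys [S11, S12], who used a determinant condition of the same kind.

\begin{lemma}\label{zero}
Let $p$ be a prime dividing $I_m(f)$, and let $0\le c<m$. Then \eqref{rec} has a solution in $\F_p$ which is not identically zero and vanishes at every $t\ge0$ in $c(m)$.
\end{lemma}

\begin{proof}
Express $1,X^m,\ldots,X^{(d-1)m}$ modulo $f$ in the basis $1,X,\ldots,X^{d-1}$. The determinant of the resulting matrix is $I_m(f)$. Indeed, for distinct roots it is a quotient of two Vandermonde determinants, and the identity is polynomial in the roots. Hence the subalgebra $\F_p[X^m]$ of $R=\F_p[X]/(f)$ has dimension less than $d$ exactly when $p\mid I_m(f)$. Choose a nonzero linear form $\lambda:R\to\F_p$ vanishing on $X^c\F_p[X^m]$. The sequence $\lambda(X^t)$ has the required properties.
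\end{proof}

\begin{lemma}\label{lift}
Let $\mathcal P$ be a finite set of primes with product $P$. Suppose that for each $p\in\mathcal P$ we have a nonzero solution of \eqref{rec} in $\F_p$, and that at every $t\ge0$ one of these solutions vanishes. Then there is an integer solution with $x_0,\ldots,x_{d-1}>P$ and $\gcd(x_0,\ldots,x_{d-1})=1$ in which every term is divisible by a prime in $\mathcal P$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, choose $x_0,\ldots,x_{d-1}>P$ reducing to the given initial values modulo each $p\in\mathcal P$. When choosing $x_{d-1}$, require also that $x_{d-1}\equiv1\pmod q$ for each prime $q\mid x_0$ outside $\mathcal P$. No prime outside $\mathcal P$ divides both $x_0$ and $x_{d-1}$. No prime in $\mathcal P$ divides all the initial terms, because the given solutions are nonzero. The whole sequence reduces to the given solution modulo each $p\in\mathcal P$, which proves the last assertion.
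\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Take $g$, the classes $c_s(m_s)$ and the primes $p_s$ from Theorem \ref{T1}. Define $y_t\in\F_2$ to be $1$ on $0(g)\cup1(g)$ and $0$ elsewhere. Any $k+1$ consecutive terms contain exactly $2(k+1)/g$ ones, so their sum is zero. Thus $(y_t)$ is a nonzero solution of \eqref{kfib} in $\F_2$.

For each $s$, Lemma \ref{zero} gives a nonzero solution in $\F_{p_s}$ vanishing on $c_s(m_s)$. These classes cover all $t$ with $y_t\ne0$. Apply Lemma \ref{lift} with $\mathcal P=\{2,p_1,\ldots,p_r\}$. The initial terms exceed $P$, and by \eqref{kfib} so do all later terms. Hence every term is a proper multiple of a prime in $\mathcal P$.
\end{proof}

\section{Proof of Theorem 1.3}

Fix $a_d=\pm1$, and let implied constants depend on $d$. Let $\alpha_1,\ldots,\alpha_d$ be the roots of $f$, and let $\Phi_m(X,Y)$ be the homogeneous cyclotomic polynomial. The symmetric function
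\[
R_m=\prod_{i\ne l}\Phi_m(\alpha_i,\alpha_l)
\]
is a polynomial in $a_1,\ldots,a_{d-1}$ with integer coefficients. It is nonzero, as one sees by choosing roots with the prescribed product and distinct absolute values. For $m\ge2$ and integer $a_i$, each prime dividing $R_m$ divides $I_m(f)$. We shall use the fact that a nonzero polynomial of degree $D$ has $O(DH^{d-2})$ integer zeros in $[-H,H]^{d-1}$.

Discard the $O(H^{d-2})$ recurrences with $f(1)f(-1)=0$, or with $R_m=0$ for some $m$ such that $\varphi(m)\le d^2$. For the others, no quotient of two of the numbers $1,\alpha_1,\ldots,\alpha_d$ is a root of unity. (A non-real root of unity would occur among the roots together with its conjugate.) By the Skolem--Mahler--Lech theorem [Le], a nontrivial linear combination of the $t$th powers of these numbers vanishes for only finitely many $t$. So a nonzero integer solution of \eqref{rec} takes each value finitely often, that is, $|x_t|\to\infty$.

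Let $M=\{2,3,4,6,12\}$. Suppose that there are distinct primes $p_m\mid R_m$ for $m\in M$. The cover \eqref{small} and Lemmas \ref{zero} and \ref{lift} give a solution with coprime initial terms in which every term is divisible by some $p_m$. Then $|x_t|$ is composite for all large $t$. Since $a_d=\pm1$, any $d$ consecutive terms have greatest common divisor $1$. A shift of the sequence is therefore a composite solution.

Suppose that there are no such primes. The $R_m$ with $m\in M$ are nonzero integers of size $H^{O(1)}$. By Hall's theorem, some $s\le5$ of them have fewer than $s$ prime factors in all. Cramer's rule gives integers $e_m=O((\log H)^4)$, not all zero, such that $\prod_{m\in M}R_m^{e_m}=\pm1$. Thus $(a_1,\ldots,a_{d-1})$ is a zero of
\begin{equation}\label{hyp}
\prod_{e_m>0}R_m^{2e_m}-\prod_{e_m<0}R_m^{-2e_m}.
\end{equation}

This polynomial is not identically zero. To see this, take $m$ with $e_m\ne0$. Choose complex roots with the prescribed product so that $\alpha_1/\alpha_2$ is a primitive $m$th root of unity and $|\alpha_2|,\ldots,|\alpha_d|$ are distinct. At this point $R_m=0$ and $R_{m'}\ne0$ for $m'\ne m$, so exactly one of the two products in \eqref{hyp} vanishes.

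There are $O((\log H)^{20})$ polynomials \eqref{hyp}, each of degree $O((\log H)^4)$. Together they have $O(H^{d-2}(\log H)^{24})$ integer zeros in $[-H,H]^{d-1}$. This proves Theorem \ref{T3}. \qed

\end{document}
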